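\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\e}{\varepsilon}

\title[Admissible covers and quantum DR hierarchies]{Admissible Covers and the Quantum Double Ramification Hierarchy of a Cohomological Field Theory}
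\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every cohomological field theory, we prove that the quantum double ramification potential is the Hessian of the generating function of admissible covers, evaluated at an explicit point. As a consequence, the quantum Hamiltonians generate the quantum cohomology of all symmetric powers of the theory, and one Hamiltonian reconstructs all integrals on admissible covers of rational curves, with arbitrary ramification. Conversely, the hierarchy is recovered from admissible covers as the locus where their integrals are polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Spaces of maps to $\mathbb P^1$ can be compactified by admissible covers or by rubber stable maps. The second choice leads to the double ramification (DR) hierarchies. Cavalieri, Klompenhouwer and Rossi \cite{CKR} ask how these hierarchies are related to the first choice, and they answer the question for the class $\lambda_g$ and covers with a point of full ramification. We answer it for every cohomological field theory (CohFT) and all ramification profiles.

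\subsection{Summary of results}

Let $\Omega$ be a CohFT on a space $V$, with pairing $(\,,)$, flat unit $e$ and dual bases $e_\beta,e^\beta$. We do not assume that $\Omega$ is semisimple, homogeneous or tautological. The Fock space $\cF=\bigoplus_d\cF_d$ is the polynomial ring in symbols $p_a(x)$ of degree $a\ge1$, linear in $x\in V$. For $a>0$, let $\alpha_{-a}(x)$ be multiplication by $p_a(x)$, and let $\alpha_a(x)$ be the derivation sending $p_b(y)$ to $a\delta_{ab}(x,y)$. We give $\cF$ the pairing with $(1,1)=1$ for which these two operators are adjoint.

For partitions $\mu^1,\dots,\mu^m$ of $d$, let $\Adm^\bullet(\mu^1,\dots,\mu^m)$ be the space of possibly disconnected admissible covers of a rational curve with these profiles and labeled fibers. Write $p_\mu(x)=\prod_ip_{\mu_i}(x_i)$, and define
\begin{equation}\label{eq:corr}
\bigl\langle p_{\mu^1}(x^1),\dots,p_{\mu^m}(x^m)\bigr\rangle=\prod_{i,j}\mu^j_i\int_{\Adm^\bullet(\mu^1,\dots,\mu^m)}\Omega(x^1,\dots,x^m),
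\end{equation}
where $\Omega$ is pulled back from the moduli of source curves. The \emph{Hurwitz potential}
\[
\Phi(\tau)=\sum_{m\ge3}\frac{v^{m-3}}{m!}\langle\tau,\dots,\tau\rangle
\]
satisfies the WDVV equations on each $\cF_d$. We denote its Hessian, viewed as an operator, by $H(\tau)$, and the associated product by $*_\tau$. The unit is $\one=\exp p_1(e)$, and the vector $\theta=\frac12p_2(e)\one$ inserts a simple branch point. If $\Omega$ is the Gromov--Witten theory of a smooth projective variety $X$, then $*_\tau$ is the big quantum product of the orbifold $[X^d/S_d]$, see \cite{Cos}.

On the other side, put $t(\psi)=\sum t^{\beta,k}e_\beta\psi^k$ and define the \emph{quantum DR potential}
\begin{multline}\label{eq:D}
D(t)=\sum_{g,n\ge0,\ \ell\ge2}\frac1{\ell!\,n!}\sum_{\substack{a\in(\mathbb Z\smallsetminus0)^\ell\\ \sum a_i=0}}\left(\int_{\DR_g(a,0^n)}\Omega^v\bigl(e_{\gamma_1},\dots,e_{\gamma_\ell},t(\psi),\dots,t(\psi)\bigr)\right)\\
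\cdot\,{:}\alpha_{a_1}(e^{\gamma_1})\cdots\alpha_{a_\ell}(e^{\gamma_\ell}){:}\,.
\end{multline}
Here $\Omega^v$ is $\Omega$ with its part of complex degree $j$ multiplied by $v^j$, repeated indices are summed, and unstable terms are omitted. The derivatives $G_{\beta,k}(t)=\partial D/\partial t^{\beta,k}$ are the quantum DR Hamiltonians. If only the zero modes $t^{\gamma,0}$ are kept, they are the Hamiltonians of Buryak and Rossi \cite{BR} up to additive constants; the Hodge class and the parameter $\hbar$ used there are absorbed into $\Omega$.

\begin{thmA}[\textbf{Correspondence}]\label{thm:A}
For every CohFT,
\[
D(t)=H\bigl(\tau(t)\bigr),\qquad\text{where}\quad\tau(t):=D(t)\one .
\]
In particular $G_{\beta,k}(t)$ is the operator of $*_{\tau(t)}$-multiplication by $\partial\tau/\partial t^{\beta,k}$.
\end{thmA}

This comes from an identity of cycles, Theorem \ref{thm:cycle}. In its simplest case, that identity writes the DR cycle as a sum of admissible cover cycles, with classes
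\begin{equation}\label{eq:W}
W_{h,\rho}=\frac1{|\rho|!}\,\pi_*\DR_h(\rho_1,\dots,\rho_\ell,-1,\dots,-1)\in H_*(\Mb_{h,\ell})
\end{equation}
attached over additional points of the target. Here $\pi$ forgets the points of weight $-1$. No $\psi$ or $\lambda$ classes appear.

We call a vector \emph{stable} if it has the form $f\one$ with $f\in\cF$. For instance, $p_\rho(x)\one$ imposes the profile $(\rho,1,\dots,1)$ in all degrees at once.

\begin{thmA}[\textbf{Generation}]\label{thm:B}
On $\cF_d[[v,t]]$, the Hamiltonians $G_{\beta,k}(t)$ with $k<d$ generate the whole Frobenius algebra of $*_{\tau(t)}$-multiplication operators. Every operator commuting with them belongs to this algebra. Moreover, for each stable vector $x$ there is a unique power series $Q_x$ in $v,t$, whose coefficients are polynomials, such that in all degrees
\[
x\,*_{\tau(t)}\;=\;Q_x\bigl(G_{\beta,k}(t)\bigr).
\]
\end{thmA}

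Thus every quantum DR hierarchy is a complete commuting family. For a variety $X$, it generates the quantum cohomology of $[X^d/S_d]$ at the points $\tau(t)$. It also determines the rest of the Hurwitz potential.

\begin{thmA}[\textbf{Reconstruction}]\label{thm:C}
Let $x_1,\dots,x_m$ be stable vectors. The operator $\langle\,\cdot\,,\cdot\,,x_1,\dots,x_m\rangle$, with any class from $\Mb_{0,m+2}$ inserted in \eqref{eq:corr}, is a noncommutative polynomial in the coefficients of $D(t)$. This polynomial is independent of the degree, and is computed by a finite recursion from WDVV and the unit axiom. All these integrals are determined by the single Hamiltonian $G_{e,1}(0)$.
\end{thmA}

For $a\in\mathbb Z^\ell$ with sum zero, let $\Adm_g(a;\rho^1,\dots,\rho^m)$ parameterize connected covers with profiles given by the positive and negative entries of $a$ over $0$ and $\infty$, and $(\rho^j,1,\dots,1)$ over the $m$ remaining marked points. The added $1$'s are not labeled.

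\begin{corA}\label{cor:D}
Fix $g$, $\ell$, nonempty partitions $\rho^j$, insertions in $V$, and a class $\kappa\in H^*(\Mb_{0,m+2})$. Then $\int_{\Adm_g(a;\rho^1,\dots,\rho^m)}\Omega\cdot br^*\kappa$ is a polynomial in $a$ on each chamber of the resonance arrangement $\{\sum_{i\in I}a_i=0\}$.
\end{corA}

This covers all Hurwitz--Hodge integrals, and so gives the chamber structure predicted in \cite[\S1.3]{CKR}. The next result locates the points where the walls disappear. We call an operator \emph{local} if its normally ordered coefficients are polynomials in $a$.

\begin{thmA}[\textbf{Polynomiality}, Theorem \ref{thm:local}]\label{thm:E}
The set of points $\tau$ at which $H(\tau)$ is local is a graph over the linear span of $\one$ and the completed cycles. In the formal neighborhood of $\theta$, it consists exactly of the points $\tau(t)+c\one$.
\end{thmA}

The family of quantum DR potentials can therefore be defined, up to additive constants and its parameterization, without virtual classes: it is the polynomial part of the theory of admissible covers.

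Finally we return to $\lambda_g$, now with three arbitrary profiles. Let $\Adm_g(\mu,\nu,\rho)$ parameterize connected genus $g$ covers with three labeled special fibers and ordered simple branch points. Put
\[
F=\sum_{g,\mu,\nu,\rho}\frac{\e^g}{g!}\,\frac{p_\mu\,p'_\nu\,p''_\rho}{|\Aut\mu||\Aut\nu||\Aut\rho|}\int_{\Adm_g(\mu,\nu,\rho)}\lambda_g,\qquad
u=\sum_{a\ge1}\Bigl(p_ae^{-iax}+a\frac{\partial F}{\partial p_a}e^{iax}\Bigr),
\]
and define $u',u''$ in the same way from $p',p''$. Let $h_0=\oint\frac{u^2}2$, $h_1=\oint\bigl(\frac{u^3}6+\frac{\e}{24}u_x^2\bigr),\dots$ be the KdV Hamiltonians.

\begin{thmA}\label{thm:F}
We have $h_k(u)=h_k(u')=h_k(u'')$ for all $k\ge0$. Among series whose monomials have equal weighted degrees in $p,p',p''$, the series $F$ is the only solution of these equations that restricts to $\sum_ap_ap'_a/a$ at $p''=(1,0,0,\dots)$.
\end{thmA}

\subsection{Context and motivation}

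The DR hierarchy was introduced by Buryak \cite{Bur} and quantized in \cite{BR}. Its Hamiltonians are local because the DR cycle is polynomial \cite{Pix,Spe}, a property that fails for admissible covers \cite[\S2.3]{BSSZ}. In \cite{CKR}, the one-part $\lambda_g$-integrals are written as $\star$-polynomials in series equivalent to the KdV Hamiltonians, and a link with the quantum hierarchy is anticipated for other classes and profiles. Since the $\star$-product is composition of normally ordered operators, Theorems \ref{thm:A}--\ref{thm:C} provide that link. One feature is not visible for $\lambda_g$: in general the hierarchy is attached to the corrected point $\tau(0)$, and not to the point $\theta$ of simple branching.

Special cases are known. For the trivial CohFT, Theorem \ref{thm:A} is a form of the completed cycles formula of Okounkov and Pandharipande \cite{OP1}. At $v=0$ the product is the one of Lehn and Sorger \cite{LS}, and generation by cycles is classical \cite{IK,LQW}. For $X=\mathbb C^2$, multiplication by $\theta$ is computed in \cite{BP,BG,OP2}; it is essentially the first Hamiltonian of the quantum intermediate long wave (ILW) hierarchy \cite{BR,BH}. For general $X$, Costello \cite{Cos} showed that the potentials $\Phi$ contain the Gromov--Witten invariants of $X$ in all genera. Admissible cover cycles with rational target are tautological by \cite{FP}.

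The closest earlier work is the Gromov--Witten/Hurwitz wall-crossing of Nesterov \cite{Nes} and its cycle-valued form, proved in the preprint \cite{NSS}. The latter is our main input. It expresses rubber cycles through admissible covers decorated with Hodge classes and descendants on the target. We remove the target descendants by an argument going back to Dijkgraaf and Witten \cite{DW}. We then show that the multiplication operators of Hurwitz theory are preserved by $\psi$-classes on the source (Lemma \ref{lem:psi}), using a comparison of cotangent lines of the kind found in \cite{Ion,Cos,BSSZ}. This brings the entire descendant DR theory onto the Frobenius manifold, where it is large enough for a reconstruction in the style of \cite{KM,HeM}.

\subsection{Future work}

We do not obtain a closed formula for the jumps across the walls in Corollary \ref{cor:D}, and our cycle identities are in homology and not in Chow. Varying targets of positive genus need other ideas, since their Hurwitz cycles can be non-tautological \cite{GP}.

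\subsection{Organization of the paper}

Section \ref{sec:back} sets up a calculus of cycles and states the results we quote. Section \ref{sec:corr} proves Theorem \ref{thm:A}, and Section \ref{sec:rec} proves Theorems \ref{thm:B} and \ref{thm:C}. Section \ref{sec:poly} treats polynomiality, and Section \ref{sec:hodge} specializes to Hodge classes.

\section{Background}\label{sec:back}

\subsection{Cycles with fibers}

For a finite set $S$, let $\mathfrak M_S$ be the disjoint union of the products $\prod_B\Mb_{g_B,B}$, over all decompositions of $S$ into nonempty blocks $B$ and all genera $g_B$. As in \cite{NSS}, we declare $\Mb_{0,1}$ and $\Mb_{0,2}$ to be points. We call the corresponding components \emph{caps} and \emph{tubes}, and all other components \emph{stable}. Gluing a cap to a marked point forgets that point, and gluing a tube renames it.

\begin{definition}
Fix $d\ge1$ and a finite set $N$ of \emph{markings}. A \emph{cycle with $j$ fibers} is a family of classes $x_{\mu^1,\dots,\mu^j;N'}\in H_*(\mathfrak M_S;\mathbb Q)$, indexed by partitions $\mu^i$ of $d$ and subsets $N'\subset N$. Here $S$ consists of $N'$ and the parts of the $\mu^i$. The classes are invariant under permutations of equal parts, and they are supported on curves each of whose connected components carries a part of every $\mu^i$. Infinite sums over genera are allowed. We speak of a \emph{vector} if $j=1$ and of an \emph{operator} if $j=2$.
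\end{definition}

The \emph{contraction} of two cycles along one fiber of each is
\[
\sum_{\rho\vdash d}\frac{\prod_i\rho_i}{|\Aut\rho|}\,gl_*\bigl(x_{\dots,\rho}\times y_{\rho,\dots}\bigr),
\]
where terms in which both factors carry the same marking are discarded. We always leave at least one fiber free. In particular operators compose and act on vectors. The identity operator consists of tubes, and a tube joining two parts equal to $a$ has coefficient $1/a$. The vector $\one$ consists of $d$ caps on the partition $(1^d)$.

The \emph{weight} of a term of an operator is $\sum_B(2g_B-2+|B|)$. For a vector we add $d$ to this sum. Weights are nonnegative, a vector of weight zero is a multiple of $\one$, and there are finitely many topological types of each weight.

\subsection{Admissible covers and WDVV relations}

We use the smooth stack $\Adm^\bullet(\mu^1,\dots,\mu^m)$, $m\ge3$, of admissible covers \cite{HM,ACV} of stable $m$-pointed rational curves, branched only over the marked points and nodes. All points of the marked fibers are labeled. A cover of a smooth curve counts with the inverse order of its group of label-preserving automorphisms. The branch morphism $br$ to $\Mb_{0,m}$ is finite. Pushing forward the fundamental classes by the source morphism gives a cycle $\sA_m$ with $m$ fibers.

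For vectors $x_1,\dots,x_m$, let $\sC(x_1,\dots,x_m)$ be the operator obtained by contracting them with $\sA_{m+2}$. We call its free fibers $0$ and $\infty$. For $m\ge2$, let $\sB(x_1,\dots,x_m)$ be the vector obtained by contracting them with $\sA_{m+1}$. An argument $x\bpsi^j$ means that $br^*\psi^j$ is inserted at the corresponding point of the target. By the Riemann--Hurwitz formula, weights add under $\sB$ and $\sC$. For $\xi=\sum_j\xi_j\bpsi^j$ of positive weight, we may therefore define
\[
\sH(\xi)=\sum_{m\ge1}\frac{\sC(\xi^m)}{m!},\qquad
\sC_\xi(x)=\sum_{m\ge0}\frac{\sC(x,\xi^m)}{m!},\qquad
\sB_\xi(x)=\sum_{m\ge1}\frac{\sB(x,\xi^m)}{m!},
\]
where $\xi^m$ stands for $m$ arguments equal to $\xi$. When no $\bpsi$ occurs, $\sB_\xi(x)=\sH(\xi)x$.

We use the standard \emph{splitting formula} \cite{Ion,FP}: inserting a boundary divisor of $\Mb_{0,m}$ in $\sA_m$ gives the contraction of the cycles $\sA$ of its two sides. It holds separately for each topological type of the two covers. Writing a $\psi$-class as the sum of the divisors separating its point from $0$ and $\infty$, we get
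\begin{equation}\label{eq:TRR}
\sC_\xi(x\bpsi^{j+1})=\sC_\xi\bigl(\sB_\xi(x\bpsi^j)\bigr).
\end{equation}
The WDVV relation, with a set $M$ of additional insertions, gives
\begin{equation}\label{eq:WDVV}
\sum_{J\sqcup J'=M}\sC\bigl(\sC(y,x_J)y',\,x_{J'}\bigr)=\sum_{J\sqcup J'=M}\sC(y,x_J)\,\sC(y',x_{J'}).
\end{equation}

Contraction with $\one$ forgets an unramified fiber. On $\sA_3$ this gives the identity operator, since the covers are unions of cyclic covers. On $\sA_m$ with $m\ge4$ it gives zero, since the forgetful map has one-dimensional fibers. This is the \emph{unit axiom}. For a vector $\tau$ without $\bpsi$, it implies
\begin{equation}\label{eq:unit}
\sH(\tau)\one=\tau .
\end{equation}

\subsection{Double ramification cycles}

The cycle $\DR_g(a_1,\dots,a_n)$ has dimension $2g-3+n$ and is polynomial in the $a_i$ \cite{Pix,Spe}. For exponents $\mathbf k=(k_i)_{i\in N}$ we define an operator $\sD^{\mathbf k}$. Its $(\mu,\nu;N')$ entry is a sum over all curves with exactly one stable component, which carries $N'$. The other components are tubes, as in the identity operator. The stable component has the class
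\[
\prod_{i\in N'}\psi_i^{k_i}\cap\DR_g(a,0^{N'}),
\]
where $a$ lists its parts of $\mu$ and the negatives of its parts of $\nu$.

Rubber maps with two stable connected components push forward to zero \cite[\S2.2.2]{BSSZ}. So $\sD^{\mathbf 0}$ is the push-forward of the virtual class of rubber maps with possibly disconnected source. The following is \cite[Theorem 2.7]{NSS}, for a genus zero target with two relative points and no insertions.

\begin{thm}[\cite{NSS}]\label{thm:NSS}
There is a series $\xi=\sum_j\xi_j\bpsi^j$ of vectors of positive weight, polynomial in $\bpsi$ in each weight, such that $\sD^{\mathbf 0}=\sH(\xi)$.
\end{thm}

In \cite{NSS} the right-hand side is written as a sum over star-shaped graphs. Up to normalization, $\xi$ is the polynomial part of their $I$-functions at $z=-\bpsi$, and positivity of the weight is their stability condition. We need only the existence of $\xi$.

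\subsection{Evaluating a CohFT}\label{sec:eval}

We work over a commutative $\mathbb Q$-algebra $R$, with $V$ free of finite rank. If $V$ is $\mathbb Z/2$-graded, then polynomials, symmetry and commutation are understood with the Koszul sign rule, and we omit the signs.

Set $\Omega_{0,1}(x)=(x,e)$ and $\Omega_{0,2}(x,y)=(x,y)$, and extend $\Omega$ multiplicatively to $\mathfrak M_S$. Choose an element of $V$ for each marking. A cycle with $j$ fibers then defines a $j$-linear form on $\cF_d$, by integrating $\Omega$ and multiplying by all the parts, as in \eqref{eq:corr}. The inverse of the pairing on $\cF_d$ is
\[
\sum_{\rho\vdash d}\frac{1}{|\Aut\rho|\prod_i\rho_i}\,p_\rho(e_{\gamma_1},e_{\gamma_2},\dots)\otimes p_\rho(e^{\gamma_1},e^{\gamma_2},\dots).
\]
By the CohFT axioms, contraction of cycles therefore becomes contraction of tensors. The vector $\one$ becomes $p_1(e)^d/d!$. We write $C$ for the evaluation of $\sC$, so that
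\begin{equation}\label{eq:H}
H(\tau)=\sum_{m\ge1}\frac{v^{m-1}}{m!}C(\tau^m),\qquad x*_\tau y=\sum_{m\ge0}\frac{v^m}{m!}C(x,\tau^m)y.
\end{equation}
These formulas are applied degree by degree to elements of $\prod_d\cF_d$. Degree zero corresponds to the empty cover.

\section{The correspondence}\label{sec:corr}

\begin{thm}\label{thm:cycle}
For all $d$, $N$ and $\mathbf k$, we have $\sD^{\mathbf k}=\sH\bigl(\sD^{\mathbf k}\one\bigr)$.
\end{thm}

The proof uses one lemma for each kind of $\psi$-class.

\subsection{Descendants on the target}

\begin{lem}\label{lem:DW}
For $\xi$ as in Theorem \ref{thm:NSS}, there is a vector $\tau$ of positive weight, without $\bpsi$, such that $\sH(\xi)=\sH(\tau)$.
\end{lem}

\begin{proof}
Put $\xi(r)=\sigma(r)+(1-r)\sum_{j\ge1}\xi_j\bpsi^j$, where the vector $\sigma(r)$ solves
\[
\sigma(0)=\xi_0,\qquad\frac{d\sigma}{dr}=\sum_{j\ge1}\sB_{\xi(r)}(\xi_j\bpsi^{j-1}).
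\]
The weight $w$ part of the right-hand side involves $\sigma$ only in weights less than $w$. Hence a solution exists, and it is polynomial in $r$ in each weight. By \eqref{eq:TRR},
\[
\frac d{dr}\sH(\xi(r))=\sC_{\xi(r)}\Bigl(\frac{d\sigma}{dr}-\sum_{j\ge1}\xi_j\bpsi^j\Bigr)=0 .
\]
Take $\tau=\sigma(1)$.
\end{proof}

\subsection{Descendants on the source}

Fix $i\in N$. In a term of a vector carrying $i$, this marking lies either on a stable component, or on a tube whose other end is a part $a$. Let $\Psi$ multiply terms of the first kind by $\psi_i$ and kill those of the second. Let $K$ kill terms of the first kind and divide those of the second by $a$. In an operator, the component carrying $i$ is always stable, so $\psi_i$ is defined there.

\begin{lem}\label{lem:psi}
Let $\tau$ be a vector of positive weight, no term of which carries $i$. Let $x$ be a vector, every term of which carries $i$. Then
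\[
\psi_i\cap\sC_\tau(x)=\sC_\tau\bigl(\Psi x+\sH(\tau)Kx-K\,\sH(\tau)x\bigr).
\]
\end{lem}

\begin{proof}
Each term of $\sC_\tau(x)$ is a push-forward under a map $gl$, defined on the product of a space $\Adm^\bullet$ with the moduli spaces of the curves in $x$ and in the copies of $\tau$. This map attaches those curves to the fibers of the cover, forgets the capped points, and stabilizes. Let $b$ be the point of the target over which $x$ is attached. Every connected component of the cover has points in each free fiber, and these are never forgotten.

Suppose first that $i$ lies on a stable component of $x$. Each point at which this component is attached leads to a point of a free fiber. Hence all its special points remain special, and no part of it is contracted by stabilization. So $gl^*\psi_i=\psi_i$, and the left-hand side is $\sC_\tau(\Psi x)$. For the same reason this component survives in $\sH(\tau)x$. Thus $Kx=K\sH(\tau)x=0$, and the formula holds.

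Suppose now that $i$ lies on a tube. Then $i$ is a point of the cover over $b$, of some ramification order $a$. Its cotangent line $L$ on the cover satisfies $c_1(L)=\bpsi_b/a$. By \eqref{eq:TRR}, inserting $c_1(L)$ gives
\[
\sC_\tau\bigl((Kx)\bpsi\bigr)=\sC_\tau\bigl(\sH(\tau)Kx\bigr).
\]
Stabilization induces a map of cotangent lines $gl^*\mathbb L_i\to L$. It vanishes exactly where the irreducible component $E$ of the cover containing $i$ is contracted. We must subtract its divisor of zeros, and for this it suffices to consider targets with at most one node.

If the component of the target containing $b$ also contains $0$ or $\infty$, then $E$ has three special points that survive: the point $i$, one in the direction of $0$, and one in the direction of $\infty$. So $E$ is not contracted.

Otherwise $b$ lies on a component together with a nonempty set $J$ of the $\tau$-points, while $0$ and $\infty$ lie on the other component. Call this boundary divisor $\Delta_J$. Every point of $E$ over the node leads to a point over $0$, and so remains special. A point of $E$ to which anything other than a cap is attached also remains special. Therefore $E$ is contracted if and only if it is rational, has exactly one point over the node, and all its remaining labeled points other than $i$ are capped. This says precisely that $i$ lies on a tube in the vector $\sB(x,\tau^{|J|})$ produced by the side containing $b$.

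In that case let $a'$ be the ramification order at the node of $E$. This node is smoothed by an equation $zz'=\zeta$, where $z$ is a coordinate on $E$ with $i$ at $z=\infty$, and $\zeta^{a'}$ is the smoothing parameter of the node of the target. Since $dz'=\zeta\,d(1/z)$, the map $gl^*\mathbb L_i\to L$ is multiplication by $\zeta$, up to a unit. Its divisor is therefore $1/a'$ times the corresponding part of $br^*\Delta_J$. By the splitting formula, the sum over all $J$ contributes $\sC_\tau(K\sB_\tau(x))=\sC_\tau(K\sH(\tau)x)$.
\end{proof}

\subsection{Proof of the correspondence}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
By \eqref{eq:unit}, it suffices to show that $\sD^{\mathbf k}=\sH(\tau)$ for some vector $\tau$ of positive weight. For $\mathbf k=\mathbf 0$ this follows from Theorem \ref{thm:NSS} and Lemma \ref{lem:DW}.

Assume it for $\mathbf k$, and write $\tau=\tau'+x$, where $x$ collects the terms carrying $i$. As a marking cannot be repeated,
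\[
\sD^{\mathbf k}=\sH(\tau')+\sC_{\tau'}(x).
\]
Raising $k_i$ by one leaves the first summand unchanged and multiplies the second by $\psi_i$. By Lemma \ref{lem:psi} the result is $\sH(\tau')+\sC_{\tau'}(x')=\sH(\tau'+x')$, where every term of $x'$ carries $i$. In particular $x'$ has positive weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $N=\{1,\dots,n\}$, multiply each cycle of dimension $j$ by $v^j$, and evaluate $\Omega$ with $e_{\beta_i}$ at the marking $i$. The $N'$-part of $\sD^{\mathbf k}$ becomes $\prod_{i\in N'}\partial/\partial t^{\beta_i,k_i}$ applied to $D$, at $t=0$. The tubes account for the factors $p_a$ on which the normally ordered operator does not act. Since $\sA_{m+2}$ has dimension $m-1$, the $N$-part of Theorem \ref{thm:cycle} says that $D(t)$ and $H(D(t)\one)$ have the same Taylor coefficients.
\end{proof}

\begin{ex}
Let $N=\emptyset$. Each term of $\sD\one$ consists of one class $W_{h,\rho}$ from \eqref{eq:W}, together with caps on parts equal to $1$. For dimension reasons $W_{h,\rho}=0$ unless $|\rho|\le h$ or $(h,\rho)=(0,(2))$. The latter case is a simple branch point, and $W_{1,(1)}=[\Mb_{1,1}]$. In genus one, Theorem \ref{thm:cycle} thus gives the familiar formula
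\[
\DR_1(a_1,\dots,a_\ell)=\frac1{\ell!}\bigl[\Adm_1(a;(2),\dots,(2))\bigr]+\bigl[\Mb_{0,\ell+1}\times\Mb_{1,1}\bigr].
\]
\end{ex}

\section{Reconstruction}\label{sec:rec}

\subsection{Generation}

Let $\cS=\cF\one$ be the module of stable vectors, filtered by $\deg(f\one)=\deg f$. We abbreviate $i=(\beta,k)$. For a list $I=(i_1,\dots,i_n)$, let $D_I$ be the corresponding derivative of $D$ at $t=0$ and $v=0$. We set
\[
G^0_i=D_{(i)},\qquad y_i=G^0_i\one,
\]
and call the $y_i$ \emph{completed cycles}, following \cite{OP1}. By Theorem \ref{thm:A} we have $G_i^0=C(y_i)$, so these operators commute. Directly from \eqref{eq:D}, $D_\emptyset\one=y_{e,1}=\theta$.

\begin{lem}\label{lem:tri}
\leavevmode
\begin{enumerate}
\item Every coefficient of $D(t)$, as a series in $v$ and $t$, is local and preserves $\cS$.
\item $\deg D_I\one\le k_1+\dots+k_n-n+2$.
\item $G^0_{\beta,k}(f\one)=\bigl(\frac1{(k+1)!}p_{k+1}(e_\beta)f+\text{terms of lower degree}\bigr)\one$.
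\end{enumerate}
Hence the monomials in the $G^0_i$, applied to $\one$, form a basis of $\cS$ compatible with the filtration.
\end{lem}

\begin{proof}
A term of \eqref{eq:D} contributing to the coefficient of $v^jt^{i_1}\cdots t^{i_n}$ satisfies
\[
2g-3+\ell+n=j+k_1+\dots+k_n .
\]
So $g$ and $\ell$ are bounded, and locality follows from the polynomiality of the DR cycle. Conjugation by $\one$ replaces $\alpha_1(x)$ by $\alpha_1(x)+(x,e)$ and fixes the other $\alpha_a$. Since $\ell$ is bounded, only finitely many of the resulting terms act nontrivially on a given $f$. This proves (1).

A term in which $q$ factors have been replaced by constants raises the degree by $q$. We have $q\le\ell-1$, with equality only if the remaining factor is $\alpha_{-q}$. For $j=0$ this gives (2). For $j=0$ and $n=1$, the largest value $q=k+1$ forces $g=0$ and $\ell=k+2$. The relevant integral is
\[
\int_{\Mb_{0,k+3}}\psi^k\,\Omega(e_\gamma,e,\dots,e,e_\beta)=(e_\gamma,e_\beta),
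\]
and it occurs with the factor $\ell/\ell!$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A}, every polynomial in the $G_i(t)$ is a multiplication operator, and is therefore determined by its value on $\one$. Let $Y_i$ be free variables. The map
\[
R[Y][[v,t]]\longrightarrow\cS[[v,t]],\qquad Q\longmapsto Q(G(t))\one
\]
is bijective at $v=t=0$ by Lemma \ref{lem:tri}. Solving order by order, it is bijective. This gives the existence and uniqueness of $Q_x$.

Stable vectors of degree at most $d$ surject onto $\cF_d$, and by Lemma \ref{lem:tri} they are obtained from $\one$ using only the $G^0_{\beta,k}$ with $k<d$. Order by order again, $\one$ is a cyclic vector in $\cF_d[[v,t]]$ for the $G_{\beta,k}(t)$ with $k<d$. So these generate all multiplication operators. An operator $A$ commuting with them satisfies $Ax=A(x*\one)=x*A\one$, so it is multiplication by $A\one$.
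\end{proof}

\subsection{The recursion}

Let $\cW$ be the $R$-algebra generated by the coefficients of $D(t)$. It acts on all degrees at once and preserves $\cS$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
We show that $C(x_1,\dots,x_m)\in\cW$ by lexicographic induction on
\[
\Bigl(m,\ \sum_j\deg x_j,\ s\Bigr),\qquad s=\#\{j:x_j\ne\theta\}.
\]
Expanding the arguments other than $\theta$ in the basis of Lemma \ref{lem:tri} does not increase this triple. We may therefore assume that they are basis vectors. There are three cases.

\emph{Some $x_j$ equals $\one$.} By the unit axiom, the operator is the identity if $m=1$ and zero otherwise.

\emph{Some $x_j$, say $x_1$, has at least two factors.} Write $x_1=C(y_i)y'$, where $y_i$ and $y'$ both have smaller degree than $x_1$. Apply \eqref{eq:WDVV} with $y=y_i$ and $M=\{2,\dots,m\}$. The term $J=\emptyset$ on the left is $C(x_1,\dots,x_m)$. Each operator $C(y_i,x_J)$ or $C(y',x_{J'})$ has fewer than $m$ arguments, or $m$ arguments of smaller total degree, so it lies in $\cW$. In particular the vectors $C(y_i,x_J)y'$ are stable. The remaining terms on the left then have fewer than $m$ stable arguments, and lie in $\cW$ as well.

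\emph{The arguments are $y_{i_1},\dots,y_{i_s}$ and $m-s$ copies of $\theta$.} Differentiate $D(t)=H(\tau(t))$ with respect to $t^{i_1},\dots,t^{i_s}$ at $t=0$, and take the coefficient of $v^{m-1}$. The left-hand side lies in $\cW$. All coefficients of $\tau(t)$ are stable, so the terms of \eqref{eq:H} with fewer than $m$ arguments lie in $\cW$. The other terms are
\[
\sum_{\{I_1,\dots,I_q\}}\frac1{(m-q)!}\,C\bigl(D_{I_1}\one,\dots,D_{I_q}\one,\theta^{m-q}\bigr),
\]
summed over set partitions of the $s$ indices. By Lemma \ref{lem:tri}(2), the total degree of each summand is at most
\[
\sum_jk_j-s+2m=\sum_j(k_j+1)+2(m-s)=\sum_j\deg x_j.
\]
The summands with $q<s$ lie in $\cW$ by induction. The one with $q=s$ is the desired operator divided by $(m-s)!$. This completes the induction.

The cohomology of $\Mb_{0,m+2}$ is spanned by boundary strata. Given a stratum, apply the splitting formula. The subtrees hanging off the path from $0$ to $\infty$ evaluate to stable vectors, and the vertices on the path give a product of operators $C$. The result lies in $\cW$.

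It remains to recover $D(t)$ from one Hamiltonian. The dilaton equation gives $G_{e,1}(0)=(1+v\partial_v)D(0)$, which determines $D(0)$. By polynomiality, $D(0)$ determines all integrals of $\Omega$ on DR cycles with at least two points and no $\psi$-classes. For $a_s\ne0$, \cite[Theorem 4]{BSSZ} writes $a_s\psi_s\cap\DR_g(a)$ as an explicit combination of gluings of two DR cycles along points of nonzero weight. This lowers the total power of $\psi$, and polynomiality extends the result to $a_s=0$. All coefficients of $D(t)$ follow by induction.
\end{proof}

The recursion used only WDVV, the unit axiom and Theorem \ref{thm:A}. So $\Phi$ is the only potential of its form with these three properties.

\section{Polynomiality}\label{sec:poly}

Explicitly, an operator is local if it is a finite sum of expressions
\[
\sum_{a\in(\mathbb Z\smallsetminus0)^\ell,\ \sum a_i=0}P(a)\,{:}\alpha_{a_1}(x_1)\cdots\alpha_{a_\ell}(x_\ell){:}
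\]
with $P$ a polynomial and $\ell\ge0$. A power series is local if all its coefficients are.

\subsection{Chambers}

\begin{proof}[Proof of Corollary \ref{cor:D}]
If $a$ lies on no resonance hyperplane, every cover with profile $a$ is connected. Up to a constant factor, the integral is then a matrix element of an operator from Theorem \ref{thm:C}, with arguments $p_{\rho^j}(x^j)\one$, divided by $\prod|a_i|$. This operator kills $\cF_0$, as do all coefficients of $D(t)$. It is therefore a linear combination of nonempty products of these coefficients.

Apply Wick's theorem to such a product. We obtain a finite sum over graphs whose vertices are the factors, whose edges are directed by the order of the factors, and whose legs carry the $a_i$. Two legs can be paired directly only if $\ell=2$. In that case no vertex has a leg, and the contribution is zero. Every other graph contributes the sum, over positive integer flows on its edges, of the vertex polynomials times the product of the flows. Because of the last factor, we may sum over nonnegative flows.

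The graph has no directed cycles, and its incidence matrix is totally unimodular. Such a weighted count of flows is a polynomial on each region where the net external flow into every set of vertices has a fixed sign, positive, negative or zero; see \cite[\S2]{CJM}. These net flows are sums of some of the $a_i$, so their signs are constant on a resonance chamber.
\end{proof}

Every Hodge class is a linear combination of coefficients of the CohFT $\exp\sum_js_j\operatorname{ch}_{2j-1}(\mathbb E)$. So the corollary applies to all Hurwitz--Hodge integrals.

\subsection{The polynomial locus}

Write $\cS=\cL\oplus\cN$, where $\cL$ is spanned by $\one$ and the $y_i$, and $\cN$ is spanned by the basis vectors of Lemma \ref{lem:tri} with at least two factors.

\begin{lem}\label{lem:loc}
For $x\in\prod_d\cF_d$, the operator $C(x)$ is local if and only if $x\in\cL$.
\end{lem}

\begin{proof}
The identity and the $G_i^0$ are local. Conversely, if $C(x)$ is local, then $x=C(x)\one$ is stable, as in Lemma \ref{lem:tri}. Subtracting an element of $\cL$, we may assume $x\in\cN$. Then $C(x)=Q(G^0)$, where every monomial of $Q$ has at least two factors.

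Suppose $Q\ne0$. Give $Y_{\beta,k}$ the degree $k+2$, and let $Q_\ell$ be the part of $Q$ of highest degree $\ell$. Let $g_{\beta,k}$ be the part of $G^0_{\beta,k}$ with $k+2$ factors $\alpha$. The terms with $\ell$ factors in the normally ordered expansion of $Q(G^0)$ form $Q_\ell(g)$, computed as if the $\alpha_a$ commuted.

In each monomial of $Q_\ell(g)$, some proper nonempty subset of the indices $a_i$ sums to zero. By locality, its coefficients are polynomials in $a$, and they vanish at all nonresonant lattice points. These points are Zariski dense in the hyperplane $\sum a_i=0$. Hence $Q_\ell(g)=0$.

Now substitute $\alpha_1(z)=(z,e)$, $\alpha_a=0$ for $a\ge2$, and $\alpha_{-a}(z)=p_a(z)$. As in Lemma \ref{lem:tri}, $g_{\beta,k}$ becomes $p_{k+1}(e_\beta)/(k+1)!$ plus terms of lower degree. These elements are algebraically independent, so $Q_\ell=0$, a contradiction.
\end{proof}

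Let $s$ denote finitely many formal parameters. If $H(\tau)$ is local, then $\tau=H(\tau)\one$ has stable coefficients. So the next theorem describes all points with local Hessian.

\begin{thm}\label{thm:local}
For every $\sigma\in\cL[[v,s]]$ there is a unique $\tau\in\sigma+\cN[[v,s]]$ such that $H(\tau)$ is local. It has the form $\tau=\sigma+\sum_{j\ge1}v^j\tau_j(\sigma)$, for polynomial maps $\tau_j\colon\cL\to\cN$.

If $\sigma\equiv\theta$ modulo $(v,s)$, then there are unique $t^i$ and $c$ in the ideal $(v,s)$, with finitely many $t^i$ nonzero at each order, such that
\[
\tau=\tau(t)+c\one,\qquad H(\tau)=D(t)+c.
\]
\end{thm}

\begin{proof}
Suppose $\tau\ne\tau'$ are two solutions, and let $x\in\cN$ be a nonzero coefficient of lowest order in $\tau-\tau'$. By \eqref{eq:H}, the corresponding coefficient of $H(\tau)-H(\tau')$ is $C(x)$. This contradicts Lemma \ref{lem:loc}, and proves uniqueness.

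Next let $\sigma\equiv\theta$. The projection of $\tau(t)+c\one$ to $\cL$ is
\[
\theta+c\one+\sum_it^iy_i+O(v)+O(t^2).
\]
We can equate this with $\sigma$ and solve uniquely for $t$ and $c$, order by order. By Theorem \ref{thm:A} and the unit axiom, $H(\tau(t)+c\one)=D(t)+c$, which is local. This proves the last assertion.

For the general case, apply this to $\sigma=\theta+\sum_qs_qz_q$, where the $z_q$ are finitely many basis vectors of $\cL$. Write the solution as $\sum_jv^j\tau_j(s)$. We claim that each power series $\tau_j(s)$ is a polynomial. By Lemma \ref{lem:loc}, $\tau_0=\sigma$. For $j\ge1$, the coefficient of $v^j$ in $H(\tau)$ is $C(\tau_j)+E_j$, where $E_j$ is a polynomial expression in $\tau_0,\dots,\tau_{j-1}$. By induction $E_j$ is a polynomial in $s$. If a monomial in $s$ does not occur in $E_j$, its coefficient $x\in\cN$ in $\tau_j$ has $C(x)$ local, so $x=0$. This proves the claim.

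By uniqueness, these polynomials are compatible as the set of the $z_q$ grows. Since $\theta\in\cL$, they define polynomial maps on all of $\cL$. At each order in $v$, the Hessian is a polynomial in $\sigma$ with local coefficients. It therefore stays local when any $\sigma\in\cL[[v,s]]$ is substituted.
\end{proof}

\section{Hodge classes and the KdV hierarchy}\label{sec:hodge}

For CohFTs of low degree, the correction from $\theta$ to $\tau(0)$ does not change the product.

\begin{prop}\label{prop:low}
Suppose $V=Re$ and, for $g\ge1$, the class $\Omega_{g,n}$ vanishes in complex degrees at least $2g$. Then $*_{\tau(0)}=*_\theta$, and there is a series $c(v)$ such that $H(\theta)=D(0)-d\,c(v)$ on $\cF_d$.
\end{prop}

\begin{proof}
The class $W_{h,\rho}$ has dimension $2h-3+\ell(\rho)+|\rho|$, which is at least $2h$ unless $\rho=(1)$. The only genus zero term of $\tau(0)$ is $\theta$. So $\tau(0)=\theta+c(v)p_1(e)\one$. In degree $d$ we have $p_1(e)\one=d\,\one$, and the unit axiom gives both statements.
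\end{proof}

Since $\lambda_g^2=0$, this applies to a product of two Hodge polynomials $\sum_j\e^j\lambda_j$. By Theorem \ref{thm:B}, the corresponding integrals on covers with three arbitrary profiles and additional simple branching are matrix elements of polynomials in the quantum ILW Hamiltonians.

As a check, take a single Hodge polynomial. Then $\int_{\DR_1(a,-a)}\lambda_1=a^2/24$ gives $c=v\e/24$, and the proposition yields
\[
\int_{\Adm_1(a,-a;(2),(2))}\lambda_1=\frac{a^2-1}{12}.
\]
This is the genus one initial condition of \cite{CKR}.

\begin{proof}[Proof of Theorem \ref{thm:F}]
Write $u=\sum_{a\ne0}u_ae^{iax}$. By \cite{Bur}, the KdV Hamiltonians are
\[
h_k(u)=\sum_{g=0}^k\frac{\e^g}{\ell!}\sum_{\sum a_i=0}\Bigl(\int_{\DR_g(a,0)}\lambda_g\psi_{\ell+1}^k\Bigr)u_{a_1}\cdots u_{a_\ell},\qquad\ell=k+2-g.
\]
Consider the CohFT $\Omega_{g,n}(e,\dots,e)=\sum_j\hbar^{g-1-j}\e^j\lambda_j$, with $(e,e)=1/\hbar$. The variable $v$ occurs only through $v\e$, so we set $v=1$. In the variables $p_a:=p_a(\hbar e)$, the operator $\hbar G_k(0)$ is obtained from $h_k+O(\hbar)$ by the normally ordered substitution
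\[
u_{-a}=p_a,\qquad u_a=\hbar a\,\partial/\partial p_a\qquad(a>0).
\]

Let $Z(p,p',p'')$ be the tensor dual to the form $(x*_\theta y,z)$. It is the generating function of $\Omega$-integrals on possibly disconnected covers with three special fibers, with a factor $1/r!$ for $r$ simple branch points. Fix the special points at $0,1,\infty$. For each distribution of the simple branch points among the connected components, the moduli space is birational to the product of the connected spaces, compatibly with the source morphisms. So $Z$ is the exponential of its connected part:
\[
Z=\exp\bigl(F/\hbar+O(1)\bigr).
\]

By Theorem \ref{thm:A} and Proposition \ref{prop:low}, $G_k(0)$ is a multiplication operator for $*_\theta$. It therefore has the same effect on $Z$ in each of the three sets of variables. Setting $\hbar=0$ in $Z^{-1}\hbar G_k(0)Z$ gives $h_k(u)=h_k(u')=h_k(u'')$. Pairing the third factor with $\one$ sets $p''=(1,0,\dots)$. By the unit axiom the result is $\exp\sum_ap_ap'_a/(a\hbar)$, which gives the initial condition.

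For uniqueness, suppose two solutions first differ in degree $d$, and let $\Delta$ be their difference in that degree. Let $X_k$ be the vector field obtained from the part of $h_k$ that is linear in the $u_a$ with $a>0$, by setting $u_{-a}=p_a$ and $u_a=a\,\partial/\partial p_a$. Let $X_k''$ be the same field in the variables $p''$. The terms of degree $d$ in $p'$ of the equation $h_k(u'')=h_k(u)$ give
\[
X''_k\Delta=X_k\Delta .
\]
Since $\Delta$ vanishes at $p''=(1,0,\dots)$, so do all its iterated derivatives along the $X_k''$. At this point $X''_k$ equals $\frac1{k!}\partial/\partial p''_{k+1}$ plus a combination of the $\partial/\partial p''_a$ with $a\le k$. Thus $X_0'',\dots,X_{d-1}''$ span the tangent space in the variables $p''_1,\dots,p''_d$. The polynomial $\Delta$ vanishes to infinite order there, so $\Delta=0$.
\end{proof}

\begin{ex}
Up to degree two, the solution is
\[
F=p_1p_1'p_1''+\frac12\bigl(p_1^2\,p_2'p_2''+p_2(p_1')^2p_2''+p_2p_2'(p_1'')^2\bigr)+\frac\e4\,p_2p_2'p_2''+\cdots.
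\]
The coefficient $1/4$ is the degree of $\lambda_1$ on the space of double covers with four branch points.
\end{ex}

\end{document}
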